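\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\vc}[1]{{\mathbf #1}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\binomi}[2]{{\rm Bin}(#1,#2)}

\title{A disproof of the entropy concavity conjecture for weighted Bernoulli sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We disprove a conjecture of Neunh\"auserer, that the entropy of a sum of independent Bernoulli($p$) variables with positive integer weights is concave in $p$. For equal weights this is a theorem of Shepp and Olkin and of Mateev. We show that in general the entropy need not even be largest at $p=1/2$. Fair coins can fall short by an arbitrarily large amount, although they always achieve at least half of the maximum. The proof, like Hillion and Johnson's, analyses the second derivative of entropy, and constructs a model in which an analogue of the term they control becomes dominant. Fair coins also fail to be optimal for the R\'enyi entropy of every order $0<q<2$, whereas they are always optimal for $q=2$.
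\end{abstract}

\section{Introduction}

We study whether the Shepp--Olkin theory of the entropy of Bernoulli sums survives when the summands carry weights. Let $X_1,\ldots,X_N$ be independent Bernoulli variables with parameters $\vc p=(p_1,\ldots,p_N)$. Let $\vc a=(a_1,\ldots,a_N)$ be a list of weights, taken from the integers or from some other abelian group.

\begin{definition}
The weighted Bernoulli sum and its Shannon entropy are
\begin{equation}
S_{\vc a}(\vc p):=\sum_{i=1}^N a_iX_i,\qquad
H(S_{\vc a}(\vc p)):=-\sum_s \pr(S_{\vc a}(\vc p)=s)\log \pr(S_{\vc a}(\vc p)=s).
\end{equation}
When every $p_i$ equals $p$ we write $S_{\vc a}(p)$.
\end{definition}

Replacing each $X_i$ by $1-X_i$ shows that $H(S_{\vc a}(p))=H(S_{\vc a}(1-p))$. This function of $p$ is concave in two extreme cases. If all subset sums of $\vc a$ are distinct, it is $N$ times the binary entropy. If all weights are equal, it is the entropy of a binomial law, and concavity was proved by Shepp and Olkin \cite{shepp} and Mateev \cite{mateev}.

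Neunh\"auserer \cite{neun} considered a recursively defined family of laws which interpolates between these cases. It is indexed by increasing integer sequences $2=c_1<c_2<\cdots$. Up to a shift, its members are the laws of $S_{\vc a}(p)$ with $a_1=1$ and $a_i=c_i-c_{i-1}$. He conjectured \cite[Conjecture 3.1]{neun} that the entropy is always concave in $p$, and hence unimodal with its maximum at $1/2$, and he supported this with computations for many sequences. Our main result shows that each of these assertions is false.

\begin{theorem}\label{th:main}
There is a $\delta>0$ with the following property. For every $p$ with $0<|p-1/2|<\delta$ and every $M>0$, there are positive integers $a_1=1,a_2,\ldots,a_N$ such that
\begin{equation}\label{eq:main}
H(S_{\vc a}(p))\geq H(S_{\vc a}(1/2))+M.
\end{equation}
\end{theorem}

In the other direction, we show that the loss is at most a constant factor.

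\begin{theorem}\label{th:two}
For all weights in an abelian group and all $\vc p\in[0,1]^N$,
\begin{equation}
H(S_{\vc a}(\vc p))\leq 2H(S_{\vc a}(1/2)).
\end{equation}
\end{theorem}

For equal weights the theory is well developed. Shepp and Olkin conjectured that the entropy is jointly concave in $\vc p$. After partial results of Yu and Johnson \cite{yu} and Hillion \cite{hillion}, this was proved by Hillion and Johnson \cite{hj16,hj17}, who went on to show that the entropy increases as the coins become fairer \cite{hj19}. Wang \cite{wang} recently showed that joint concavity holds for the R\'enyi entropy of order $q>0$ exactly when $q\leq1$. Kova\v{c}evi\'c \cite{kov21,kov26} has studied the maximum entropy problem for summands on larger alphabets. For general weights, we know of no earlier result on the conjecture beyond those of \cite{neun}.

We follow \cite{hj17} in examining the second derivative. There, with $f_k$ the mass function of the sum and $U(x)=x\log x$, the second derivative of entropy along a line of parameters is written as
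\begin{equation}\label{eq:hj}
H''=-\sum_k U''(f_k)(g_{k-1}-g_k)^2-\sum_k U'(f_k)(h_k-2h_{k-1}+h_{k-2}).
\end{equation}
Here $g$ records the effect of changing one coin and $h$ the joint effect of changing two. The first term is never positive. The case $h_k\leq0$ is easy, and the main work in \cite{hj17} is to control positive $h_k$ by a quadratic expression in $g$, which gives in particular $h_kf_k\leq g_k^2$. This is combined with an inequality for $U$ that uses $U'''\leq0$.

Our counterexample can be described by a similar splitting. We build a family in which the first derivative of the density is exponentially small, while the two-coin part of the second derivative is not. The sign of $H''$ is then decided by $U'''$, and it is positive. The family lives on a torus and the gain is very small, so we multiply the gain by taking products and then transfer the example to the integers at a bounded cost. Perturbing a constant function on a torus, and amplifying by products, are familiar devices from counterexamples to the Hardy--Littlewood majorant property (see \cite{boas,green}). Theorem \ref{th:two} corresponds to the easy case $h_k\leq0$, which turns out to survive for arbitrary weights.

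The question also arises in information theory, since the maximum over $\vc p$ of $H(S_{\vc a}(\vc p))$ is the sum capacity of a noiseless adder channel \cite{chang}. Equally likely inputs are commonly assumed for such channels, for example in the conjectured upper bound of \cite{alishahi}. We show that they can be far from optimal for a given channel.

Section \ref{sec:technical} collects four technical results, whose proofs are given in the appendix. Theorems \ref{th:main} and \ref{th:two} are proved in Section \ref{sec:proof}. Section \ref{sec:renyi} treats R\'enyi entropies and multiple-access channels.

\section{Technical results used in the proof}\label{sec:technical}

We write $\T=\mathbb R/\Z$. Integrals over tori are taken with respect to Haar probability measure, and $\|\cdot\|$ is the supremum norm. Throughout, $p$ and $t$ are related by
\[
p=(1+t)/2,\qquad -1<t<1,\qquad\text{so that } 4p(1-p)=1-t^2 .
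\]
A dot denotes a derivative with respect to $t$ at $t=0$.

\subsection{The second derivative near a uniform density}

The following is an analogue of \eqref{eq:hj}. The function $\ddot A$ plays the part of the second difference of $h$.

\begin{lemma}\label{lem:second}
Let $U$ be smooth on $(0,\infty)$. Let $f_t=A_t+B_t$ be probability densities on a torus, where $A_t$, $B_t$ and their first two $t$-derivatives are jointly continuous. Write $B=B_0$, and suppose that
\[
A_0\equiv1,\qquad \dot A\equiv0,\qquad \int A_t=1,\qquad \int B\ddot A=0,\qquad \|B\|\leq 1/2 .
\]
Then
\begin{equation}\label{eq:second}
\frac{d^2}{dt^2}\int U(f_t)\Big|_{t=0}
=\frac{U''(1)}{2}\,\frac{d^2}{dt^2}\int B_t^2\Big|_{t=0}+\frac{U'''(1)}{2}\int B^2\ddot A+E,
\end{equation}
where, for a constant $\kappa_U$ depending only on $U$,
\begin{equation}\label{eq:error}
|E|\leq \kappa_U\left(\|B\|\,\|\dot B\|^2+\|B\|^2\|\ddot B\|+\|B\|^3\|\ddot A\|\right).
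\end{equation}
\end{lemma}

\subsection{A density on the circle}

Let $X_3,X_4,\ldots$ be independent Bernoulli($p$) variables, let $Z$ be an independent standard normal variable, and put
\begin{equation}\label{eq:xi}
\xi_t:=\sum_{j\geq3}2^{-j}(2X_j-1)+\frac{\sqrt{1-t^2}}{\pi}\,Z \pmod 1 .
\end{equation}

\begin{definition}
Let $\rho_t$ be the density of $\xi_t$ on $\T$, and split it as $\rho_t=v_t+w_t$, where
\[
v_t(y):=\frac{\rho_t(y)+\rho_t(y+1/2)}{2},\qquad w_t(y):=\frac{\rho_t(y)-\rho_t(y+1/2)}{2}.
\]
Write $u:=\dot v$ and $w:=w_0$, and define
\begin{align*}
C_t(\theta)&:=\int w_t(y)\,w_t(y+\theta)\,dy,\\
T(\theta,\varphi)&:=\int w(y)\,w(y+\theta)\,u(y+\varphi)\,dy .
\end{align*}
\end{definition}

\begin{lemma}\label{lem:circle}
The function $\rho_t(y)$ is smooth in $(t,y)$, and $\rho_{-t}(y)=\rho_t(-y)$. Further:
\begin{enumerate}
\item[(i)] $v_0\equiv1$, and $\int v_t=1$ for every $t$;
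\item[(ii)] $\|w\|\leq0.18$;
\item[(iii)] $C_{-t}=C_t$, and $C_0(\theta)\geq0.01$ for $|\theta|\leq1/8$;
\item[(iv)] there is a $\tau>0$ such that $\int T(\theta,\varphi)^2\,d\varphi\geq\tau$ for every $\theta$.
\end{enumerate}
\end{lemma}

\subsection{From the torus to the integers}

It costs nothing to treat R\'enyi entropies at the same time. Let $q>0$ with $q\neq1$. For a discrete variable $S$, and for a variable $Y$ with density $f$, put
\[
H_q(S):=\frac{1}{1-q}\log\sum_s\pr(S=s)^q,\qquad \HH_q(Y):=\frac1{1-q}\log\int f^q .
\]
For $q=1$ put $H_1:=H$ and $\HH_1(Y):=-\int f\log f$.

\begin{definition}
A family $(Y_t)$ of random elements of $\T^d$ is \emph{attainable} if
\[
Y_t=W_t+\frac{\sqrt{1-t^2}}{\pi}\,\vc Z,
\]
where $\vc Z$ is a standard normal vector independent of $W_t$, and $W_t$ is a limit of weighted Bernoulli sums. By this we mean that there are finite lists $\vc b_\ell$ of weights in $\T^d$ and points $z_\ell\in\T^d$, not depending on $t$, such that $S_{\vc b_\ell}(p)+z_\ell$ converges in law to $W_t$ for each $t$.
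\end{definition}

\begin{proposition}\label{prop:transfer}
Let $(Y_t)$ be attainable, and fix $t\in(-1,1)$ and $q>0$. There is a list $\vc a$ of positive integers such that
\begin{equation}\label{eq:transfer}
H_q(S_{\vc a}(p))-H_q(S_{\vc a}(1/2))\geq \HH_q(Y_t)-\HH_q(Y_0)+\tfrac12\log(1-t^2)-1 .
\end{equation}
\end{proposition}

The point is that the loss in \eqref{eq:transfer} does not depend on the dimension $d$.

\subsection{Symmetrized coins}

\begin{lemma}\label{lem:jensen}
Let $W$ take finitely many values in an abelian group, and let $a$ be an element of the group. Let $X,X'$ be Bernoulli variables with a common parameter, let $\beta,\beta'$ be Bernoulli$(1/2)$, and suppose that all five variables are independent. Then
\[
H(W+a(X-X'))\leq H(W+a(\beta-\beta')).
\]
\end{lemma}

Since $X-X'+1$ is a sum of two coins with opposite biases, this is a global version of the case $h_k\leq0$ of \cite{hj17}. No log-concavity of $W$ is needed.

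\section{Proofs of the main theorems}\label{sec:proof}

We first reduce Theorem \ref{th:main} to a statement about tori.

\begin{proposition}\label{prop:reduce}
Fix $q>0$ and $t\in(-1,1)$. Suppose that some attainable family satisfies $\HH_q(Y_t)>\HH_q(Y_0)$. Then for every $M$ there are positive integers $a_1=1,a_2,\ldots,a_N$ with
\[
H_q(S_{\vc a}(p))\geq H_q(S_{\vc a}(1/2))+M.
\]
\end{proposition}

\begin{proof}
A vector of $R$ independent copies of $Y_t$ is again an attainable family, and its entropy is $R\,\HH_q(Y_t)$. For large $R$, Proposition \ref{prop:transfer} gives positive integer weights with a gap of at least $M+\log2$. Now insert one more coin $X$, with weight $1$. For any $S$ independent of $X$,
\[
H_q(S)\leq H_q(S+X)\leq H_q(S,X)\leq H_q(S)+\log 2,
\]
so the gap remains at least $M$.
\end{proof}

Let $n\geq2$ be even. Take independent copies $\xi_{t,1},\ldots,\xi_{t,n}$ of \eqref{eq:xi}. Independently of these and of each other, let $\Theta$ be uniform on $\T$, and let $(\varepsilon_1,\ldots,\varepsilon_n)$ be uniform on the vectors in $\{0,1\}^n$ with an even number of ones. Define
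\begin{equation}\label{eq:Y}
Y_t:=\left(\xi_{t,i}+\Theta+\varepsilon_i/2\right)_{i=1}^n\in\T^n .
\end{equation}

\begin{lemma}\label{lem:family}
The family \eqref{eq:Y} is attainable. Its density is $f_t=A_t+B_t$, where
\begin{equation}\label{eq:AB}
A_t(y):=\int\prod_{i=1}^n v_t(y_i+\theta)\,d\theta,\qquad
B_t(y):=\int\prod_{i=1}^n w_t(y_i+\theta)\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
The normal parts of the $\xi_{t,i}$ have the required form. Let $\vc e_1,\ldots,\vc e_n$ be the standard basis, let $\vc 1=\sum_i\vc e_i$, and fix an irrational $\alpha$. Take $z_\ell=-\frac14\vc 1$, and let $\vc b_\ell$ consist of
\begin{itemize}
\item the weights $2^{1-j}\vc e_i$, for $1\leq i\leq n$ and $3\leq j\leq\ell$;
\item $\ell$ copies of $\alpha\vc 1$;
\item $\ell$ copies of $\frac12(\vc e_1+\vc e_i)$, for each $2\leq i\leq n$.
\end{itemize}
The first group, shifted by $z_\ell$, converges to the series in \eqref{eq:xi} in each coordinate. The sum of $\ell$ coins of weight $b$ has Fourier coefficient $(1-p+pe^{2\pi\ii k\cdot b})^\ell$ at $k\in\Z^n$. This tends to $1$ if $k\cdot b\in\Z$ and to $0$ otherwise. Hence the second group converges in law to $\Theta\vc 1$, and the third to $(\varepsilon_i/2)_i$.

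For the density, note that $\rho_t(y+\varepsilon/2)=v_t(y)+(-1)^\varepsilon w_t(y)$. Expand the product of these expressions over the $n$ coordinates. The mean of $\prod_{i\in I}(-1)^{\varepsilon_i}$ is $1$ if $I$ is empty or equal to $\{1,\ldots,n\}$, and is $0$ otherwise. Averaging over $\Theta$ then gives \eqref{eq:AB}.
\end{proof}

The next result is the core of the argument.

\begin{proposition}\label{prop:local}
Let $U$ be smooth on $(0,\infty)$ with $U'''(1)<0$. For all sufficiently large even $n$, the function $D(t):=\int U(f_t)$ has a strict local maximum at $t=0$.
\end{proposition}

\begin{proof}
We write $\kappa$ for constants which may depend on $U$ but not on $n$.

We begin by checking the assumptions of Lemma \ref{lem:second}. By Lemma \ref{lem:circle}(i), we have $A_0\equiv1$ and $\int A_t=1$, and the $t$-derivatives of $v_t$ have integral zero. Differentiating \eqref{eq:AB}, every term in which only one factor is differentiated therefore vanishes on integration over $\theta$. This gives
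\begin{equation}\label{eq:Addot}
\dot A\equiv0,\qquad \ddot A(y)=\sum_{i\neq j}\int u(y_i+\varphi)\,u(y_j+\varphi)\,d\varphi .
\end{equation}
Adding $1/2$ to $y_1$ leaves $A_t$ unchanged and reverses the sign of $B$, so $\int B\ddot A=0$. By Lemma \ref{lem:circle}(ii) and the product rule,
\[
\|B\|\leq(0.18)^n,\qquad \|\dot B\|\leq\kappa n(0.18)^n,\qquad
\|\ddot B\|\leq\kappa n^2(0.18)^n,\qquad \|\ddot A\|\leq\kappa n^2 .
\]
Thus Lemma \ref{lem:second} applies. Since $(0.18)^3<0.006$, its error term satisfies
\begin{equation}\label{eq:E}
|E|\leq\kappa n^2(0.006)^n .
\end{equation}

We compare all three terms of \eqref{eq:second} with
\[
J_n:=\int C_0(\theta)^{n-2}\,d\theta .
\]
The integrand is non-negative because $n$ is even, so Lemma \ref{lem:circle}(iii) gives $J_n\geq\frac14(0.01)^{n-2}$. By \eqref{eq:E}, it follows that $E/J_n\to0$.

For the first term, integrating \eqref{eq:AB} one coordinate at a time gives $\int B_t^2=\int C_t(\theta)^n\,d\theta$. Since $C_t$ is even in $t$, we have $\dot C=0$, and so
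\begin{equation}\label{eq:first}
\left|\frac{d^2}{dt^2}\int B_t^2\Big|_{t=0}\right|=n\left|\int C_0(\theta)^{n-1}\ddot C(\theta)\,d\theta\right|\leq\kappa nJ_n .
\end{equation}

For the second term we use \eqref{eq:Addot} and integrate in the same way. For a given pair $(i,j)$, each of the coordinates $y_i$ and $y_j$ contributes a factor $T$, and each other coordinate contributes a factor $C_0$. By Lemma \ref{lem:circle}(iv),
\begin{equation}\label{eq:gain}
\int B^2\ddot A=n(n-1)\iint C_0(\theta)^{n-2}\,T(\theta,\varphi)^2\,d\varphi\,d\theta\geq\tau\,n(n-1)J_n .
\end{equation}

Substituting \eqref{eq:first} and \eqref{eq:gain} in \eqref{eq:second}, we obtain
\[
\frac{D''(0)}{J_n}\leq\kappa n+\frac{U'''(1)}{2}\,\tau\,n(n-1)+o(1),
\]
which is negative for large $n$. Finally, $f_{-t}(y)=f_t(-y)$, so $D$ is even and $D'(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $U(x)=x\log x$, for which $U'''(1)=-1$ and $D(t)=-\HH_1(Y_t)$. Fix $n$ as in Proposition \ref{prop:local}. There is a $\delta>0$ such that $\HH_1(Y_t)>\HH_1(Y_0)$ whenever $0<|t|<2\delta$. The result follows from Lemma \ref{lem:family} and Proposition \ref{prop:reduce}.
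\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
Let a prime denote an independent copy. Adding an independent variable cannot decrease entropy, and entropy is subadditive. Applying Lemma \ref{lem:jensen} to one index at a time, we get
\[
H(S_{\vc a}(\vc p))\leq H\big(S_{\vc a}(\vc p)-S_{\vc a}'(\vc p)\big)
\leq H\big(S_{\vc a}(1/2)-S_{\vc a}'(1/2)\big)\leq2H(S_{\vc a}(1/2)). \qedhere
\]
\end{proof}

\begin{remark}
Let $\vc a$ satisfy \eqref{eq:main} and let $L>\sum_ia_i$ be an integer. Concatenating the lists $\vc a,L\vc a,\ldots,L^{R-1}\vc a$ multiplies both entropies by $R$. Hence the gap can grow linearly in the number of coins. The best constant in Theorem \ref{th:two} lies in $(1,2]$, and we do not know its value. Our proof gives no useful bound on the size of the smallest counterexample.
\end{remark}

\section{R\'enyi entropy and multiple-access channels}\label{sec:renyi}

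Proposition \ref{prop:local} uses only the sign of $U'''(1)$. For power functions this sign changes at the exponent $2$, and the behaviour of weighted sums changes there too.

\begin{theorem}\label{th:renyi} \mbox{}
\begin{enumerate}
\item For $0<q<2$, Theorem \ref{th:main} holds with $H_q$ in place of $H$, for some $\delta$ depending on $q$.
\item For $q=2$, we have $H_2(S_{\vc a}(\vc p))\leq H_2(S_{\vc a}(1/2))$ for all integer weights and all $\vc p$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part we may assume that $q\neq1$. Take $U(x)=x^q/(q(q-1))$, so that $U'''(1)=q-2<0$. Both for $q<1$ and for $q>1$, the entropy $\HH_q(Y_t)$ is a strictly decreasing function of $\int U(f_t)$. Propositions \ref{prop:local} and \ref{prop:reduce} now apply as before.

For the second part, Parseval's identity gives
\[
e^{-H_2(S_{\vc a}(\vc p))}=\int_0^1\prod_{i=1}^N\left(1-4p_i(1-p_i)\sin^2(\pi a_i\theta)\right)d\theta .
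\]
Every factor is non-negative, and is smallest when $p_i=1/2$.
\end{proof}

For large orders, fair coins are not optimal even for two equal weights. The calculation in \cite[Section 4]{hj17} shows that $p=1/2$ is a local minimum of $H_q(\binomi{2}{p})$ when $q>3.65986\ldots$. This leaves one range undecided.

\begin{question}
Is there an order $q\in(2,3.65986\ldots]$ for which fair coins maximize $H_q(S_{\vc a}(\vc p))$ for all integer weights?
\end{question}

We turn to channels shared by independent users, where user $i$ sends $2X_i-1$. The sum capacity is the maximum over $\vc p$ of the mutual information between $\vc X=(X_i)$ and the output.

\begin{corollary}\label{cor:mac}
For every $M$, each of the following classes contains a channel whose sum capacity exceeds the mutual information for equally likely inputs by at least $M$.
\begin{enumerate}
\item Scalar Gaussian channels, with output $\sum_ia_i(2X_i-1)+Z$ and gains $a_i>0$.
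\item Noiseless CDMA channels, with output $\Sigma(2\vc X-\vc 1)$ for a matrix $\Sigma$ with entries $\pm1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\vc a$ and $p$ from Theorem \ref{th:main} with gap $M+1$, and write $S=\sum_ia_iX_i$. For the first class, use the gains $\lambda a_i$. As $\lambda\to\infty$, the mutual information tends to $H(S)$ for each input law.

For the second class, put $m=\max_ia_i$, and let $\vc e_0,\vc e_1,\ldots,\vc e_m,\vc e_*$ be the standard basis of $\Z^{m+2}$. Define a homomorphism $\phi$ to $\Z$ by $\phi(\vc e_0)=0$, $\phi(\vc e_*)=-1$ and $\phi(\vc e_j)=1$ for $1\leq j\leq m$. The $m+1$ vectors $\vc e_0$ and $\vc e_0+\vc e_j+\vc e_*$ form a basis of its kernel, and together with $\vc e_*$ they form a basis of $\Z^{m+2}$.

Let the columns of $\Sigma_0$ be the $N$ vectors $\vc e_0+\vc e_1+\cdots+\vc e_{a_i}$, followed by $K$ copies of each kernel basis vector. Give fair inputs to all users after the first $N$. In the new basis, $\Sigma_0\vc X$ has coordinates $(-S,\vc W+\vc V)$. Here $\vc W$ is a function of $X_1,\ldots,X_N$ which does not depend on $K$, and $\vc V$ is an independent vector of $m+1$ independent $\binomi{K}{1/2}$ variables. By \eqref{eq:binomial} in the appendix, as $K\to\infty$,
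\[
H(\vc V)\leq H(\vc W+\vc V\mid S)\leq\sum_jH(W_j+V_j)=H(\vc V)+o(1).
\]
Thus $H(\Sigma_0\vc X)=H(S)+H(\vc V)+o(1)$. For large $K$, biasing the first $N$ users therefore gains at least $M$.

The matrix $\Sigma_0$ has entries in $\{0,1\}$, and its first row consists of ones. Replace every other row $r$ by $\vc 1-2r$. This invertible row operation produces a matrix $\Sigma$ with entries $\pm1$ and does not change the output entropy.
\end{proof}

Corollary \ref{cor:mac} concerns a fixed signature matrix. It does not contradict the conjectured bound of \cite{alishahi}, in which the matrix is optimized as well.

\appendix

\section{Proofs of the technical results}

\subsection{Proof of Lemma \ref{lem:second}}

Since $f_0=1+B$ and $\dot f=\dot B$, the left side of \eqref{eq:second} equals
\[
\int U''(1+B)\,\dot B^2+\int U'(1+B)\,\ddot B+\int U'(1+B)\,\ddot A .
\]
Both $f_t$ and $A_t$ have integral $1$, so $\int\ddot A=\int\ddot B=0$. Expand by Taylor's theorem on $[1/2,3/2]$, to order zero in the first integral, order one in the second and order two in the third. Using $\int B\ddot A=0$, the polynomial parts add up to
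\[
U''(1)\int\left(\dot B^2+B\ddot B\right)+\frac{U'''(1)}{2}\int B^2\ddot A ,
\]
which gives the first two terms on the right of \eqref{eq:second}. The three remainders are bounded by the three terms of \eqref{eq:error}. \qed

\subsection{Proof of Lemma \ref{lem:circle}}

Write $\hat g(k)=\int g(y)e^{2\pi\ii ky}\,dy$. By independence,
\begin{equation}\label{eq:rhohat}
\hat\rho_t(k)=e^{-2(1-t^2)k^2}\prod_{j\geq3}\left(\cos(2\pi k2^{-j})+\ii t\sin(2\pi k2^{-j})\right).
\end{equation}
Each factor of the product has modulus at most $1$, and $\sum_{j\geq3}|\sin(2\pi k2^{-j})|\leq\pi|k|/2$. Hence the $r$th $t$-derivative of the product is at most $(\pi|k|/2)^r$ in modulus, and the Gaussian factor makes $\rho_t(y)$ smooth. Also $\hat\rho_{-t}(k)=\hat\rho_t(-k)$, which is the stated symmetry.

The function $v_t$ consists of the even frequencies of $\rho_t$, and $w_t$ of the odd frequencies. In particular $\int v_t=1$. At $t=0$ the series in \eqref{eq:xi} is uniform on $[-1/4,1/4]$, so
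\[
\hat\rho_0(k)=e^{-2k^2}\,\frac{\sin(\pi k/2)}{\pi k/2}\qquad(k\neq0).
\]
This vanishes for even $k$, which proves (i). It also shows that
\[
c:=\hat w(1)=\hat w(-1)=\frac{2}{\pi e^2}\in(0.086,0.087),\qquad\sum_{|k|\geq3}|\hat w(k)|<10^{-7}.
\]
Therefore $\|w\|\leq2c+10^{-7}$, which proves (ii).

Next, $C_t(\theta)=\sum_{k\ \mathrm{odd}}|\hat\rho_t(k)|^2e^{2\pi\ii k\theta}$, which is even in $t$. For $|\theta|\leq1/8$,
\[
C_0(\theta)\geq2c^2\cos(2\pi\theta)-10^{-7}\geq\sqrt2\,c^2-10^{-7}>0.01,
\]
which proves (iii).

For (iv), put $g_\theta(y)=w(y)w(y+\theta)$. The Fourier coefficient of $T(\theta,\cdot)$ at frequency $2$ has modulus $|\hat u(2)|\,|\hat g_\theta(2)|$. When $k=2$, the factor $j=3$ in \eqref{eq:rhohat} equals $\ii t$. By Vi\`ete's product,
\[
|\hat u(2)|=e^{-8}\prod_{j\geq4}\cos(4\pi2^{-j})=\frac{2e^{-8}}{\pi}.
\]
Further, $\hat g_\theta(2)=\sum_k\hat w(2-k)\hat w(k)e^{-2\pi\ii k\theta}$. The term $k=1$ has modulus $c^2$. In every other non-zero term, either $|k|\geq3$ or $|2-k|\geq3$, so these terms contribute at most $2c\cdot10^{-7}$ in total. Hence $|\hat g_\theta(2)|\geq c^2/2$ for every $\theta$. Bessel's inequality gives (iv) with $\tau=(c^2e^{-8}/\pi)^2$. \qed

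\subsection{Proof of Proposition \ref{prop:transfer}}

All limits below are needed only for the given value of $t$ and for $t=0$, and the weights are the same for both. Let $F_t$ be the density of $Y_t$. It is continuous, and its Fourier coefficients are those of $W_t$ multiplied by $e^{-2(1-t^2)|k|^2}$.

\medskip
\noindent\emph{Step 1: passing to a cyclic group.}
For each $\ell$, choose distinct odd primes $m_1,\ldots,m_d\geq\ell$, and let
\[
G_\ell:=\prod_{j=1}^d\left(m_j^{-1}\Z/\Z\right)\subset\T^d .
\]
This group is cyclic, by the Chinese remainder theorem. Round $z_\ell$ and each weight in $\vc b_\ell$ to a nearest point of $G_\ell$. We take the primes so large that the rounding errors add up to at most $1/\ell$. The rounded sum then still converges in law to $W_t$.

For each $j$, put $K_j=\lfloor2m_j^2/\pi^2\rfloor$, and append $K_j$ coins of weight $\vc e_j/m_j$ and $K_j$ coins of weight $-\vc e_j/m_j$. Call the resulting sum $V_\ell$. The new coins multiply the Fourier coefficient at $k\in\Z^d$ by
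\begin{equation}\label{eq:smooth}
\prod_{j=1}^d\left(1-(1-t^2)\sin^2(\pi k_j/m_j)\right)^{K_j},
\end{equation}
which tends to $e^{-2(1-t^2)|k|^2}$ for fixed $k$. So the Fourier coefficients of $V_\ell$ converge to those of $Y_t$.

The characters of $G_\ell$ are indexed by the $k$ with $|k_j|<m_j/2$ for all $j$. For such $k$ we have $|\sin(\pi k_j/m_j)|\geq2|k_j|/m_j$, and also $K_j\geq m_j^2/\pi^2$. Hence \eqref{eq:smooth} is at most $e^{-4(1-t^2)|k|^2/\pi^2}$. By Fourier inversion on $G_\ell$ and dominated convergence,
\[
\max_{y\in G_\ell}\big|\,|G_\ell|\,\pr(V_\ell=y)-F_t(y)\big|\longrightarrow0 .
\]
Convergence of Riemann sums now gives $H_q(V_\ell)-\log|G_\ell|\to\HH_q(Y_t)$.

Fix a large $\ell$, put $m=|G_\ell|$, and identify $G_\ell$ with $\Z/m\Z$. Discard the constant shift, which does not affect entropy, and represent each weight by an integer in $\{1,\ldots,m\}$. We obtain a list $\vc b$ of positive integers with
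\begin{equation}\label{eq:cyclic}
H_q(S_{\vc b}(p)\bmod m)-H_q(S_{\vc b}(1/2)\bmod m)\geq\HH_q(Y_t)-\HH_q(Y_0)-\tfrac12 .
\end{equation}

\medskip
\noindent\emph{Step 2: passing to the integers.}
Let $W$ be a bounded integer-valued variable, independent of $\binomi{K}{p}$. We claim that, as $K\to\infty$,
\begin{equation}\label{eq:binomial}
H_q(W+\binomi{K}{p})=\tfrac12\log(Kp(1-p))+\HH_q(Z)+o(1).
\end{equation}
To see this, put $\sigma^2=Kp(1-p)$, and consider the probability density
\[
x\longmapsto\sigma\,\pr\big(W+\binomi{K}{p}=\lfloor Kp+\sigma x\rfloor\big).
\]
Its entropy of order $q$ is $H_q(W+\binomi{K}{p})-\log\sigma$. By the de Moivre--Laplace theorem, it converges locally uniformly to the standard normal density. Since the binomial mass function is log-concave, this convergence also implies a bound $\kappa e^{-|x|}$, uniformly in large $K$. Dominated convergence proves \eqref{eq:binomial}.

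Now let $\vc a$ be $\vc b$ followed by $K$ copies of the weight $m$, so that $S_{\vc a}(p)=S_{\vc b}(p)+m\,\binomi{K}{p}$. Let $\pi_r$ be the probability that $S_{\vc b}(p)\equiv r\pmod m$. When $\pi_r>0$, let $W_r$ have the conditional law of $(S_{\vc b}(p)-r)/m$ on this event. For $q\neq1$,
\[
e^{(1-q)H_q(S_{\vc a}(p))}=\sum_{r}\pi_r^q\,e^{(1-q)H_q(W_r+\binomi{K}{p})},
\]
and for $q=1$ we use the chain rule instead. In both cases \eqref{eq:binomial} gives
\[
H_q(S_{\vc a}(p))=H_q(S_{\vc b}(p)\bmod m)+\tfrac12\log(Kp(1-p))+\HH_q(Z)+o(1).
\]
Subtract the same formula at $p=1/2$ and use \eqref{eq:cyclic}. For large $K$ we obtain \eqref{eq:transfer}. \qed

\subsection{Proof of Lemma \ref{lem:jensen}}

Let $\mu$, $\nu$ and $\eta$ be the mass functions of $W$, $W+a\beta$ and $W+a(\beta-\beta')$. Then
\[
\nu(y)=\tfrac12\left(\mu(y)+\mu(y-a)\right),\qquad\eta(y)=\tfrac12\left(\nu(y)+\nu(y+a)\right).
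\]
By concavity of the logarithm,
\begin{equation}\label{eq:cross}
-\sum_y\mu(y)\log\eta(y)\leq-\frac12\sum_y\mu(y)\left(\log\nu(y)+\log\nu(y+a)\right)=H(\nu)\leq H(\eta).
\end{equation}
Let $p$ be the parameter of $X$ and $X'$, and put $\lambda=4p(1-p)\in[0,1]$. The mass function of $W+a(X-X')$ is $\lambda\eta+(1-\lambda)\mu$. Gibbs' inequality and \eqref{eq:cross} give
\[
H(\lambda\eta+(1-\lambda)\mu)\leq-\sum_y\left(\lambda\eta(y)+(1-\lambda)\mu(y)\right)\log\eta(y)\leq H(\eta),
\]
as required. \qed

\end{document}
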